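# Donaldson divisors and spectral invariants via a Lagrangian correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kawamoto's theorem on the reduction of Entov–Polterovich quasimorphisms to a Donaldson divisor. Instead of constructing quantum and Floer–Gysin sequences, we show that the circle bundle over the divisor, viewed as a Lagrangian correspondence, is heavy. Only one of the two original hypotheses on superpotentials is needed.

## 1 Introduction

### 1.1 Historical context

Donaldson [Don96] proved that a closed integral symplectic manifold $(X,\omega)$ contains symplectic hypersurfaces $\Sigma$ dual to multiples of $[\omega]$. Biran [Bir01] showed how such a divisor describes the ambient manifold: away from an isotropic skeleton $\Delta$, the manifold $X$ is a standard disk bundle over $\Sigma$.

Entov and Polterovich [EP03] associated a homogeneous quasimorphism $\bar c_e:\widetilde{\mathrm{Ham}}(X)\to\mathbb R$ to the unit $e$ of any field factor of the quantum cohomology $QH(X)$. Borman [Bor12] brought the two subjects together. He used the disk bundle to define a lift $\Theta$ of Hamiltonians from $\Sigma$ to $X$. He then proved that a quasimorphism for which $\Delta$ is *small* pulls back under $\Theta$ to a quasimorphism on $\widetilde{\mathrm{Ham}}(\Sigma)$.

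**Question 1.1.1** (Borman; see [Kaw24, Section 1.1]). Up to a constant factor, is $\Theta^*\bar c_e$ an Entov–Polterovich quasimorphism of $\Sigma$?

Kawamoto [Kaw24] gave a positive answer in the presence of suitable Lagrangian tori. His proof, the only one we know of, starts from the quantum Gysin sequence of Biran and Khanevsky [BK13], which rests on neck-stretching. He adds local systems to it, computes its connecting map, constructs a filtered Floer-theoretic version, and compares the two sequences by a lifted PSS map. Two chains of inequalities between spectral invariants then give the result.

### 1.2 Main result

We prove the same theorem without these constructions.

**Theorem A.** *Let $\Sigma$ be a Donaldson divisor in a closed monotone symplectic manifold $X$, scaled so that $\mathrm{PD}[\Sigma]=[\omega]$. Let $L\subset\Sigma$ be a monotone Lagrangian torus with monotonicity constant $\kappa$, and let $\widetilde L\subset X$ be its monotone lift. Suppose that the superpotential $W_{\widetilde L}$ has a non-degenerate critical point. Then there are units of field factors $e_X\in QH(X)$ and $e_\Sigma\in QH(\Sigma)$ such that $\Delta$ is small with respect to $\bar c_{e_X}$ and*
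$$\Theta^*\bar c_{e_X}=\frac1{2\kappa+1}\,\bar c_{e_\Sigma}.$$

**Remark 1.2.1.** This is [Kaw24, Theorems A and B], where $W_L$ is also assumed to have a non-degenerate critical point. Here the required critical point on $L$ is obtained from the one on $\widetilde L$.

### 1.3 Strategy

Put $\sigma=\omega|_\Sigma$ and $\lambda=1/(2\kappa+1)$. Let $p:Y\to\Sigma$ be the circle bundle in $X$ that contains $\widetilde L$. Its graph $P$ is Lagrangian in $(X\times\Sigma,\ \omega\oplus-\lambda\sigma)$, and for every Hamiltonian $H$ on $\Sigma$ the function $\Theta H\oplus(-\lambda H)$ vanishes on $P$. Heaviness of $P$ therefore gives
$$\bar c_{e_X}(\Theta H)\ \ge\ \lambda\,\bar c_{e_\Sigma}(H).$$
Both sides change sign when the flow is inverted, so this inequality is an equality.

To prove heaviness, we show that $HF(P,\widetilde L\times L)\neq0$. These two Lagrangians meet cleanly in one torus, so their Floer complex is a deformation of the Morse complex of a torus. We compute only the Morse part. The rest follows by differentiating the formula for $d^2$ with respect to the local system. No holomorphic curve is projected from $X$ to $\Sigma$ or lifted back.

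Several ingredients come from earlier work.

- The Floer theory of correspondences such as $P$ was studied by Perutz [Per08], Wehrheim–Woodward [WW10] and Smith [Smi19]. Our non-vanishing statement is the one suggested by the geometric composition theorem of [WW10], which we do not use.
- The lowest generator of the Floer complex plays a similar role in the work of Lekili–Lipyanskiy [LL13] and Fukaya [Fuk17].
- Lau–Leung–Li [LLL23] use correspondences to relate the superpotentials of an invariant Lagrangian and of its quotient.
- Cho–Hong–Lau [CHL14] treat Floer complexes with a varying local system as matrix factorizations.
- Diogo–Tonkonog–Vianna–Wu [DTVW26] prove an explicit formula for $W_{\widetilde L}$ by neck-stretching, and also consider the superpotential of the correspondence. A less explicit version, which is all we need, comes out of our computation.

What we add is the deduction of Theorem A from the heaviness of $P$, together with a direct proof of that heaviness.

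## 2 Preliminaries

Symplectic manifolds and Lagrangians are closed, connected and of positive dimension. Coefficients lie in the universal Novikov field $\Lambda$ over $\mathbb C$, with variable $T$. A Lagrangian $N\subset(M,\Omega)$ is *monotone with constant $\tau>0$* if $\Omega=\tau\mu$ on $\pi_2(M,N)$, where $\mu$ is the Maslov index.

The Floer-theoretic results quoted in this section are general. None of them involves a divisor or a correspondence.

### 2.1 Spectral invariant theory

For a Hamiltonian $H$ on $M$ and a non-zero class $q\in QH(M)$, the spectral invariant $c(H,q)$ is the infimum of the action levels at which the PSS image of $q$ is represented. It depends only on $q$, on the class $\widetilde\phi_H\in\widetilde{\mathrm{Ham}}(M)$ and on the mean value of $H$. Adding a constant to $H$ adds the same constant to $c(H,q)$.

After reparametrizing time, we take all Hamiltonians to vanish near $t=0,1$, and we extend them periodically. Then
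$$\overline H_t=-H_{1-t},\qquad H^{(k)}_t=kH_{kt}$$
generate $\widetilde\phi_H^{-1}$ and $\widetilde\phi_H^{\,k}$, respectively.

### 2.2 Floer theory with a background

We use relative spin structures and $B$-fields in the usual way; see [FOOO09], [Cho08], [AFOOO26].

A *background* on $M$ consists of an oriented real vector bundle $V$ and a closed complex 2-form $B$. A *brane* is an oriented monotone Lagrangian $N$, together with a spin structure on $TN\oplus V|_N$ and a complex 1-form $\theta$ satisfying $d\theta=B|_N$. A curve $u$ with boundary on branes is counted with the sign given by the spin structures and with the weight
$$T^{\int u^*\Omega}\,\exp\Big(\int_{\partial u}\theta-\int u^*B\Big).\tag{2.2.1}$$
Periodic orbits at the ends of a curve are filled in by their cappings. For a sphere, $V$ multiplies the usual sign by $(-1)^{\langle w_2(V),[u]\rangle}$.

The moduli spaces do not depend on $V$, $B$ or $\theta$. We call the case $V=0$, $B=0$ the *ordinary* theory. There $\theta$ represents the local system $\exp\int\theta$.

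The *superpotential* $W_N\in\mathbb C$ of a brane is the weighted count of Maslov index 2 disks through a generic point of $N$, divided by $T^{2\tau}$. We write $\mathcal{CO}^0_N:QH(M)\to HF(N)$ for the closed-open map. For the following properties see the references above and, in the monotone setting, [Oh93], [BC09], [She16, Section 2], [LZ18] and [EP09, Theorem 5.1].

**Proposition 2.2.1.** *Suppose that all branes below have the same monotonicity constant $\tau$.*

1. *On $CF(N_0,N_1)$ we have $d^2=\pm T^{2\tau}(W_{N_1}-W_{N_0})\,\mathrm{id}$, where the sign depends only on conventions.*
2. *If $W_{N_0}=W_{N_1}$, then $HF(N_0,N_1)$ is a unital module over $HF(N_0)$ and over $HF(N_1)$. For an even class $q$, the elements $\mathcal{CO}^0_{N_0}(q)$ and $\mathcal{CO}^0_{N_1}(q)$ act by the same operator.*
3. *For products of symplectic manifolds, backgrounds and branes,*
$$W_{N\times N'}=W_N+W_{N'},\qquad \mathcal{CO}^0_{N\times N'}(q\otimes q')=\mathcal{CO}^0_N(q)\otimes\mathcal{CO}^0_{N'}(q'),$$
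$$c(F\oplus F',q\otimes q')\le c(F,q)+c(F',q').$$

Suppose now that $N_0$ and $N_1$ intersect cleanly along a connected manifold $C$. A strip $u$ with ends on $C$ can be closed up, by a path in $C$, to a loop of paths from $N_0$ to $N_1$. Let $\mu(u)$ be the Maslov index of this loop.

**Proposition 2.2.2** (Poźniak [Poz99, Section 3.4]). *Let $f$ be a Morse function on $C$ with a Morse–Smale metric, and write $|x|$ for the Morse index. There are an extension of $f$ to $M$ and an almost complex structure such that, for small $\varepsilon>0$, the following hold.*

1. *The chords of $\varepsilon f$ from $N_0$ to $N_1$ are non-degenerate. They are the constant paths at the critical points of $f|_C$.*
2. *A Floer strip $u$ from $x$ to $x'$ has index $|x'|-|x|+\mu(u)$ and energy $\int u^*\Omega+\varepsilon(f(x')-f(x))$.*
3. *The strips of energy at most $\varepsilon(\max_Cf-\min_Cf)$ are exactly the gradient lines in $C$, regarded as $t$-independent strips. They are regular.*

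The other strips are made regular by a generic perturbation of the almost complex structure away from $C$.

### 2.3 Entov–Polterovich quasimorphisms and heaviness

**Theorem 2.3.1** ([EP03]; see also [FOOO19]). *Let $e$ be the unit of a field factor of the ordinary $QH(M)$, and put $\bar c_e(H)=\lim_{k\to\infty}c(H^{(k)},e)/k$. On mean-normalized Hamiltonians, $\bar c_e$ defines a homogeneous quasimorphism on $\widetilde{\mathrm{Ham}}(M)$.*

The mean values of $H$ and $\overline H$ are opposite. Hence for every $H$, normalized or not,
$$\bar c_e(\overline H)=-\bar c_e(H).\tag{2.3.1}$$

As in [Kaw24], field factors are supplied by a result of Sanda. We regard the ordinary superpotential of a torus $N$ as a function of $[\theta]\in H^1(N;\mathbb C)$. The exponential map to the space of local systems is a holomorphic covering, so this does not affect the existence of non-degenerate critical points.

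**Proposition 2.3.2** ([San21, Proposition 5.3]). *Let $N\subset M$ be a monotone Lagrangian torus and $\theta$ a non-degenerate critical point of its ordinary superpotential. Then $QH(M)$ has a field factor whose unit $e$ satisfies $\mathcal{CO}^0_{(N,\theta)}(e)=1$.*

We use the criterion for heaviness of [Alb05], [EP09], [FOOO19] in the following form.

**Proposition 2.3.3.** *Let $N$ be a brane and suppose that $\mathcal{CO}^0_N(q)\ne0$. There is a constant $R$ such that $c(G,q)\ge-R$ for every Hamiltonian $G$ that vanishes on $N$ at all times.*

*Proof.* Put $z=\mathcal{CO}^0_N(q)$. The Lagrangian spectral invariant $\ell$ satisfies
$$c(G,q)\ \ge\ \ell(G,z)\ \ge\ \ell(0,z)+\int_0^1\min_NG_t\,dt,$$
and $\ell(0,z)$ is finite because $z\neq0$; see [BC09], [LZ18], [FOOO19]. These inequalities come from energy estimates for individual curves. They hold with any background, since the signs and exponential factors in the counts have valuation zero. ∎

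### 2.4 Donaldson divisors and Biran decomposition

We take Donaldson divisors in the sense of [BK13, Section 2.3] and [Kaw24], with $\dim X=2n$ and $\mathrm{PD}[\Sigma]=[\omega]$. Biran's decomposition identifies $X\setminus\Delta$ with an open unit disk bundle $p:D\Sigma\to\Sigma$, on which
$$\omega=p^*\sigma+d(r^2\alpha),\qquad d\alpha=-p^*\sigma.$$
Here $r$ is the radius, and $\alpha$ is a connection form with integral 1 over each fiber circle.

Let $L\subset\Sigma$ be a monotone torus with constant $\kappa$, and set
$$\lambda=\frac1{2\kappa+1},\qquad r_0^2=1-\lambda,\qquad Y=\{r=r_0\},\qquad\widetilde L=Y\cap p^{-1}(L).$$
Then $\omega|_Y=\lambda p^*\sigma$. The circle bundle $\widetilde L\to L$ is trivial, because $\sigma|_L=0$ and $H^2(L;\mathbb Z)$ has no torsion.

The torus $\widetilde L$ is the monotone lift of $L$ [BC09, Proposition 6.4.1]. As in [Kaw24], its monotonicity is part of the setting. A fiber disk bounded by $\widetilde L$ has Maslov index 2 and area $r_0^2=2\kappa\lambda$, so the monotonicity constant of $\widetilde L$ is
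$$\tau=\kappa\lambda.$$

### 2.5 Borman's reduction of quasimorphisms

Choose a smooth function $h(r)$ that vanishes near $r=1$ and equals $1-r^2$ on $[0,r_1]$, for some $r_1\in(r_0,1)$. Borman's lift is
$$\Theta H=h(r)\,p^*H,$$
extended by zero over $\Delta$. It preserves mean-normalization, by integration over the fibers. It also satisfies
$$\Theta H|_Y=\lambda\,p^*H.\tag{2.5.1}$$
The reduction is defined by $\Theta^*\bar c_e(\widetilde\phi_H)=\bar c_e(\Theta H)$ for mean-normalized $H$.

The skeleton is *small* if the quasimorphism, in its usual normalization $-\mathrm{Vol}(X)\,\bar c_e$, restricts to the Calabi homomorphism on some neighborhood $U$ of $\Delta$. Subtracting mean values, this says that $\bar c_e(F)=0$ for every Hamiltonian $F$ supported in $U$.

## 3 Proofs

### 3.1 Statement of the main result

We prove a statement that does not refer to a particular lift.

**Theorem B.** *Under the hypotheses of Theorem A, there are units of field factors $e_X\in QH(X)$ and $e_\Sigma\in QH(\Sigma)$ such that*
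$$\bar c_{e_X}(F)=\lambda\,\bar c_{e_\Sigma}(H)$$
*whenever $F$ and $H$ are Hamiltonians on $X$ and $\Sigma$ with $F_t|_Y=\lambda p^*H_t$ for all $t$.*

Theorem A follows at once. By (2.5.1) we may take $F=\Theta H$, which gives the reduction formula. Taking $H=0$ and $F$ supported in $X\setminus\{r\le r_0\}$ shows that $\Delta$ is small.

### 3.2 The correspondence

Let $\overline\Sigma=(\Sigma,-\lambda\sigma)$ and $(M,\Omega)=X\times\overline\Sigma$. Consider
$$P=\{(x,p(x)):x\in Y\},\qquad K=\widetilde L\times L.$$
The submanifold $P$ is Lagrangian because $\omega|_Y=\lambda p^*\sigma$. Both factors of $K$ are monotone with constant $\tau$, so $K$ is too. The intersection
$$C=P\cap K=\{(x,p(x)):x\in\widetilde L\}\cong\widetilde L$$
is clean, since $TP\cap TK=\{(v,dp(v)):v\in T\widetilde L\}=TC$.

**Lemma 3.2.1.** *Every loop $u$ of paths from $P$ to $K$, based at a constant path, satisfies $\int u^*\Omega=\tau\mu(u)$ and $\mu(u)\in2\mathbb Z$. In particular, $P$ is monotone with constant $\tau$.*

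*Proof.* Let $\gamma$ be the boundary loop of $u$ on $P$. The $\Sigma$-component of $u$ is a based homotopy from the projection of $\gamma$ to a loop in $L$. The map $P\to\Sigma$ is a fiber bundle, and $C$ is the preimage of $L$. Lifting the homotopy therefore moves $\gamma$, within $P$, into $C$.

Attaching this lift to $u$ changes neither its area nor its Maslov index. So we may assume that $\gamma\subset C$, and then $u$ is a disk with boundary on $K$. Its Maslov index as such a disk is $\mu(u)$, because $TP\cap TK$ has constant dimension along $C$. The first claim follows since $K$ is monotone and orientable.

For the second claim, regard a disk on $P$ as a loop of paths whose boundary on $K$ is constant. ∎

### 3.3 The second factor

Fix a vector space $\mathcal A$ of closed complex 1-forms on $L$ that maps isomorphically to $H^1(L;\mathbb C)$. For $a\in\mathcal A$, let $\overline W_L(a)$ be the ordinary superpotential of $(L,-a)$ in $\overline\Sigma$.

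To make $P$ a brane, we will give $\overline\Sigma$ the background
$$(V,B)=(T\Sigma,-s\sigma),\qquad s\in\mathbb C.\tag{3.3.1}$$
A framing of the torus $L$ trivializes $T\Sigma|_L=TL\otimes\mathbb C$. The spin structure of $L$ thus induces one on $TL\oplus V|_L$, and $(L,-a)$ is a brane for this background. By monotonicity, the background amounts to a change of the Novikov variable, as the next lemma records.

**Lemma 3.3.1.** *Give $\overline\Sigma$ the background (3.3.1).*

1. *The brane $(L,-a)$ has superpotential $-e^{-2\kappa s}\,\overline W_L(a)$.*
2. *Suppose that $a$ is a non-degenerate critical point of $\overline W_L$. Then there are an even class $e'\in QH(\overline\Sigma)$ with $\mathcal{CO}^0_{(L,-a)}(e')=1$, and a unit $e_\Sigma$ of a field factor of the ordinary $QH(\Sigma,\sigma)$, such that*
$$c(-\lambda H,e')=\lambda\,c(\overline H,e_\Sigma)\quad\text{for all }H.$$

*Proof.* Consider a sphere in $\overline\Sigma$, or a disk on $L$, of area $E$. Its Maslov index, meaning $2c_1$ for a sphere, is $\mu=E/\tau$. The form $B$ multiplies its weight by $e^{-sE/\lambda}$.

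The bundle $V$ multiplies its sign by $(-1)^{\mu/2}$. For a sphere this holds because $w_2=c_1$ modulo 2. For a disk it holds because $\mu/2$ is the Chern number relative to the framing, and changing a relative spin structure by a class $\eta\in H^2(\Sigma,L;\mathbb Z/2)$ changes the sign of a disk $u$ by $(-1)^{\eta(u)}$ [FOOO09, Proposition 8.1.16].

The total factor is therefore $e^{\zeta E}$, where $\zeta=\frac{\pi i}{2\tau}-\frac s\lambda$. Taking $E=2\tau$ gives (1).

It also follows that quantum cohomology, the Hamiltonian Floer complexes, $HF(L)$, and the PSS and closed-open maps are obtained from the ordinary ones by the substitution
$$T^E\mapsto e^{\zeta E}T^E.$$
This is an automorphism of $\Lambda$ that preserves the valuation. Let $e''$ be the idempotent in the ordinary $QH(\overline\Sigma)$ that Proposition 2.3.2 assigns to $(L,-a)$, and let $e'$ be its image under the substitution. Then $\mathcal{CO}^0(e')=1$ and $c(\cdot,e')=c(\cdot,e'')$.

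It remains to compare the ordinary theories of $\overline\Sigma$ and $(\Sigma,\sigma)$. Replace $J$ by $-J$ and reverse the orientation of all domains, using $t\mapsto1-t$ on cylinders. This identifies the holomorphic spheres of the two manifolds. It also identifies the capped orbits, Floer cylinders and PSS planes of $-\lambda H$ on $\overline\Sigma$ with those of $\overline H$ on $\Sigma$. All areas and actions are divided by $\lambda$.

The linearized operators agree as real operators, compatibly with gluing. Signs can thus change only through the complex orientation used when a sphere is attached, and conjugation changes that orientation by $(-1)^{c_1}$. Hence
$$T^E\mapsto e^{\pi iE/(2\tau)}\,T^{E/\lambda}$$
induces a ring isomorphism $QH(\overline\Sigma)\to QH(\Sigma)$ that is compatible with the identification of Floer complexes. Take $e_\Sigma$ to be the image of $e''$. ∎

### 3.4 The Floer complex of $P$ and $K$

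The form $\alpha$ is closed on $\widetilde L$ and has non-zero integral over the fiber. Hence the space
$$\widetilde{\mathcal A}=\mathbb C\alpha\oplus p^*\mathcal A$$
of 1-forms on $\widetilde L$ maps isomorphically to $H^1(\widetilde L;\mathbb C)$. We regard $W_{\widetilde L}$ as a function on $\widetilde{\mathcal A}$.

Give $X$ the trivial background and $\overline\Sigma$ the background (3.3.1). Since $TP\cong V|_P\oplus\mathbb R$, the manifold $P$ is orientable and $TP\oplus V|_P$ is spin. Fix any spin structure on this bundle, and use the product structure for $K$. For $(s,a,y)\in\mathbb C\times\mathcal A\times\widetilde{\mathcal A}$, put
$$\theta_P=s\alpha,\qquad\theta_K=(s\alpha+p^*a+y)\oplus(-a).$$
Then $d\theta_P=B|_P$ and $d\theta_K=0=B|_K$, so $P$ and $K$ are branes. On their intersection,
$$(\theta_K-\theta_P)|_C=y.\tag{3.4.1}$$

The superpotential of $P$ is an entire function $W_P(s)$ of $s$ alone. We will not need to compute it. By Proposition 2.2.1(1), (3) and Lemma 3.3.1(1), the differential of $CF(P,K)$ satisfies
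$$d^2=\pm T^{2\tau}\Big(W_{\widetilde L}(s\alpha+p^*a+y)-e^{-2\kappa s}\,\overline W_L(a)-W_P(s)\Big)\,\mathrm{id}.\tag{3.4.2}$$

**Proposition 3.4.1.** *There is $\delta\in\widetilde{\mathcal A}$ such that, with $b(s,a)=s\alpha+p^*a+\delta$, the following hold.*

1. *For all $s$ and $a$,*
$$W_{\widetilde L}(b(s,a))=W_P(s)+e^{-2\kappa s}\,\overline W_L(a).\tag{3.4.3}$$
2. *If $b(s,a)$ is a critical point of $W_{\widetilde L}$, then $HF(P,K)$ has dimension $2^n$ for the parameters $(s,a,\delta)$.*

*Proof.* **The shape of the differential.** Identify $C$ with $(\mathbb R/2\pi\mathbb Z)^n$, with angles $\vartheta_1,\dots,\vartheta_n$. The periods $y_1,\dots,y_n$ of $y$ along the coordinate circles are linear coordinates on $\widetilde{\mathcal A}$.

Apply Proposition 2.2.2 to $f=\sum\cos\vartheta_i$ and the flat metric, with $n\varepsilon<\tau$. There is one generator $x_I$ for each $I\subset\{1,\dots,n\}$. It is the point where $\vartheta_i=0$ for $i\in I$ and $\vartheta_i=\pi$ otherwise, and its Morse index is $|I|$.

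Let $u$ be a strip contributing $x_J$ to $dx_I$. Then
$$|J|=|I|+1-\mu(u).$$
By Lemma 3.2.1, the area of $u$ is $\tau\mu(u)$ and $\mu(u)$ is even. The energy is non-negative and differs from the area by at most $2n\varepsilon<2\tau$, so $\mu(u)\ge0$. If $\mu(u)>0$, then $|J|<|I|$. If $\mu(u)=0$, then $u$ is a gradient line by Proposition 2.2.2(3).

Rigid gradient lines join $x_I$ only to the points $x_{I\cup i}$ with $i\notin I$. There are two for each such pair, and together they form a circle in the $i$-th direction. By (2.2.1) and (3.4.1), the ratio of their weights is $e^{\pm y_i}$. Therefore
$$dx_I=\sum_{i\notin I}g_{I,i}\,(e^{y_i}-\nu_{I,i})\,x_{I\cup i}+\sum_{|J|<|I|}m_{I,J}\,x_J,\tag{3.4.4}$$
where $\nu_{I,i}=\pm1$ and the $g_{I,i}$ are nowhere vanishing entire functions of $y$. The rigid strips have bounded energy, so there are finitely many of them, and they do not depend on $(s,a,y)$. Thus each $m_{I,J}$ is a polynomial in $T^{2\tau}$ whose coefficients are entire functions of $(s,a,y)$.

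Let $i,j\notin I$ be distinct. By (3.4.2), the coefficient of $x_{I\cup\{i,j\}}$ in $d^2x_I$ vanishes. Hence the two functions
$$(e^{y_i}-\nu_{I,i})(e^{y_j}-\nu_{I\cup i,j})\qquad\text{and}\qquad(e^{y_j}-\nu_{I,j})(e^{y_i}-\nu_{I\cup j,i})$$
have the same zeros. This forces $\nu_{I\cup j,i}=\nu_{I,i}$, so $\nu_{I,i}=\nu_i$ depends only on $i$. Choose $\delta$ with periods satisfying $e^{\delta_i}=\nu_i$.

**Proof of (1).** For $I=\emptyset$ the second sum in (3.4.4) is empty. At $y=\delta$ the first sum vanishes as well, so
$$dx_\emptyset=0.$$
Applying (3.4.2) to $x_\emptyset$ gives (3.4.3).

**Proof of (2).** Fix $s$ and $a$, and evaluate $d$ and $D_i=\partial d/\partial y_i$ at $y=\delta$. Since $b(s,a)$ is a critical point, differentiating (3.4.2) gives
$$dD_i+D_id=0.$$
For $I=\{i_1<\dots<i_k\}$, the element $v_I=D_{i_1}\cdots D_{i_k}x_\emptyset$ is therefore closed.

By (3.4.4), each $D_i$ raises the Morse index by at most one, and for $i\notin I$,
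$$D_ix_I=\nu_i\,g_{I,i}(\delta)\,x_{I\cup i}+(\text{generators of index}<|I|).$$
So $v_I$ is a non-zero multiple of $x_I$ plus generators of smaller index. The closed elements $v_I$ thus form a basis of $CF(P,K)$, and $d=0$. ∎

### 3.5 Completing the proof

*Proof of Theorem B.* The map $(s,a)\mapsto b(s,a)$ is an affine isomorphism onto $\widetilde{\mathcal A}$. Fix $(s,a)$ such that $b(s,a)$ is a non-degenerate critical point of $W_{\widetilde L}$.

Differentiating (3.4.3) in $a$ gives $d\overline W_L(a)=0$. The mixed second derivatives in $s$ and $a$ then vanish at this point. The Hessian of $W_{\widetilde L}\circ b$ is therefore block diagonal, and one of its blocks is $e^{-2\kappa s}\,\mathrm{Hess}\,\overline W_L(a)$. Hence $a$ is a non-degenerate critical point of $\overline W_L$.

Let $e_X$ be the idempotent that Proposition 2.3.2 assigns to $(\widetilde L,b(s,a))$. Let $e'$ and $e_\Sigma$ be given by Lemma 3.3.1(2). Equip $P$ and $K$ with the brane structures for the parameters $(s,a,\delta)$.

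By Proposition 2.2.1(3), we have $\mathcal{CO}^0_K(e_X\otimes e')=1$. By Proposition 2.2.1(2), the element $\mathcal{CO}^0_P(e_X\otimes e')$ then acts as the identity on $HF(P,K)$. This group is non-zero by Proposition 3.4.1, so
$$\mathcal{CO}^0_P(e_X\otimes e')\ne0.$$

Now let $F$ and $H$ satisfy $F_t|_Y=\lambda p^*H_t$. This says exactly that $F\oplus(-\lambda H)$ vanishes on $P$. Proposition 2.3.3, Proposition 2.2.1(3) and Lemma 3.3.1(2) give
$$-R\ \le\ c\big(F\oplus(-\lambda H),\,e_X\otimes e'\big)\ \le\ c(F,e_X)+\lambda\,c(\overline H,e_\Sigma),$$
with $R$ independent of $F$ and $H$.

The pair $(F^{(k)},H^{(k)})$ satisfies the same condition on $Y$. Apply the inequality to this pair, divide by $k$ and let $k\to\infty$. By (2.3.1) we obtain
$$\bar c_{e_X}(F)\ \ge\ \lambda\,\bar c_{e_\Sigma}(H).$$
The pair $(\overline F,\overline H)$ also satisfies the condition. By (2.3.1), the inequality for that pair is the reverse one. This proves Theorem B, and with it Theorem A. ∎

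## 4 Examples

The following known superpotentials illustrate (3.4.3). They are not used in the proof.

1. Let $(X,\Sigma)=(\mathbb CP^n,\mathbb CP^{n-1})$, with the Clifford tori, so that $2\kappa=1/n$. We have $W_{\widetilde L}=z_0+\dots+z_n$ on $\{z_0\cdots z_n=1\}$. Substituting $z_0=e^s$ and $z_i=e^{-s/n}u_i$ gives
$$W_{\widetilde L}=e^s+e^{-s/n}(u_1+\dots+u_n),\qquad u_1\cdots u_n=1.$$
The critical points are non-degenerate, and the factor in Theorem A is $n/(n+1)$.

2. Let $\Sigma$ be the diagonal in $S^2\times S^2$ and $L$ its equator, so that $2\kappa=1$. The lift is the Chekanov torus. In suitable coordinates its superpotential is [Aur07]
$$W_{\widetilde L}=(e^s+2e^{-s})+e^{-s}(u+u^{-1}).$$
The critical points are $u=1$, $e^s=\pm2$, and they are non-degenerate. The factor in Theorem A is $1/2$. The critical point $u=-1$ of $W_L=u+u^{-1}$ does not lift, which is why we start from a critical point on $\widetilde L$.

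## 5 Discussions

### 5.1 About the assumption

Complex conjugation matches the disks on $L$ in $\overline\Sigma$ with those in $\Sigma$, and it changes the signs of all Maslov index 2 disks in the same way; compare [FOOO17]. Hence $\overline W_L=\pm W_L$. The proof did not use this identity. Together with Section 3.5, it shows that the hypothesis on $W_L$ in [Kaw24] follows from the hypothesis on $W_{\widetilde L}$.

We do not address Question 1.1.1 for field factors that do not arise from a lifted torus.

### 5.2 Curves that leave the disk bundle

When $\Sigma$ has minimal Chern number one, $W_{\widetilde L}$ can receive contributions from disks that are neither lifts nor fibers [DTVW26, Theorem A]. In (3.4.3) these contributions are contained in the function $W_P(s)$, whose value plays no role. This is why the argument needs no condition on the minimal Chern number of $\Sigma$ or on the dimension of the skeleton.
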